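\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb H}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\db}{\bar\partial}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\done}{\hfill$\blacksquare$\par\medskip}

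\begin{document}

\begin{center}
{\LARGE\bf Holomorphic vector fields and stable\\[3mm]
bundles on $SL(n,\HH)$-manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $(M,I,J,K)$ be a compact hypercomplex manifold with Obata holonomy
in $SL(n,\HH)$. We prove that the Obata derivative of any holomorphic
vector field on $(M,I)$ is nilpotent at every point. It follows that
compact groups of biholomorphisms act with finite stabilizers.
When $M$ is also HKT, we characterize the stable bundles which are
hyperholomorphic. For a generic induced complex structure all of them
are, and their moduli spaces are hyperk\"ahler at the smooth points.
No K\"ahler or Ricci-flat metric is used.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

\subsection{Hypercomplex manifolds without K\"ahler metrics}

A {\bf hypercomplex structure} on a manifold $M$ of real dimension $4n$
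is a triple of integrable complex structures with $IJ=-JI=K$. Each
$L=aI+bJ+cK$ with $a^2+b^2+c^2=1$ is then integrable, and is called an
{\bf induced complex structure}. The group $SU(2)$ of unit quaternions
acts on $TM$ and on differential forms. Exactly one torsion-free
connection $\nabla$ preserves $I,J,K$. This is the {\bf Obata connection}
(\cite{Ob}). Its curvature is of type $(1,1)$ for all $L$, that is,
$SU(2)$-invariant as a 2-form (see e.g. \cite{So}). We call $M$ an
{\bf $SL(n,\HH)$-manifold} if $(M,I)$ has a non-zero $\nabla$-parallel
$(2n,0)$-form $\Theta$. All manifolds are assumed to be connected.

Verbitsky (\cite{V2}) asked which compact complex manifolds are
hypercomplex, and how to describe the hypercomplex structures with a
given $I$. He showed that a compact hypercomplex manifold of K\"ahler
type is holomorphically symplectic. His proof ends with Yau's theorem and
Bochner's vanishing theorem. Neither is available on the many compact
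$SL(n,\HH)$-manifolds which are not K\"ahler, such as the nilmanifolds of
\cite{BDV} and the simply connected examples of \cite{Sw}.

Alesker and Verbitsky (\cite{AV}) conjectured a quaternionic version of
Yau's theorem. Their Monge--Amp\`ere equation has been solved on
hyperk\"ahler manifolds (\cite{DS}) and on locally conformally
hyperk\"ahler manifolds (\cite{GV}). The present paper does not settle
that conjecture. We address the following related problem.

\begin{question}
Which consequences of Ricci-flatness survive on a compact
$SL(n,\HH)$-manifold?
\end{question}

We treat two of the main ones, Bochner's theorem and the theory of
hyperholomorphic bundles. Both have analogues in all dimensions which do
not depend on the Monge--Amp\`ere equation.

\subsection{A substitute for Bochner's theorem}

Write $T=T^{1,0}(M,I)$. The $(0,1)$-part of $\nabla$ is the holomorphic
structure operator of $T$. A Hermitian bundle $B$ with a unitary
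connection is called {\bf hyperholomorphic} if its curvature is
$SU(2)$-invariant (\cite{V1}). Such a bundle is holomorphic for every
induced complex structure. We denote all tensor product connections by
$\nabla$.

On a compact hyperk\"ahler manifold a holomorphic vector field satisfies
$\nabla X=0$. In general, ``zero'' has to be replaced by ``nilpotent''.

\begin{theorem}\label{nilp}
Let $M$ be a compact $SL(n,\HH)$-manifold and $X$ a holomorphic vector
field on $(M,I)$. Then $\nabla X\in\End(T)$ is nilpotent at every point.
More generally, let $B$ be a hyperholomorphic bundle and $X$ a
holomorphic section of $T\otimes B$. Then $p(\nabla X)\in\End(T_x)$ is
nilpotent for all $x\in M$ and $p\in B_x^*$.
\end{theorem}

\pf See Section \ref{detsec}.\done

For 1-forms we need no assumption on the holonomy.

\begin{theorem}\label{forms}
Let $M$ be any compact hypercomplex manifold, $B$ a hyperholomorphic
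bundle, and $s$ a holomorphic section of $T^*\otimes B$. Then
$p(\nabla s):T_x\to T_x^*$ is not invertible for any $x\in M$ and
$p\in B_x^*$.
\end{theorem}

\pf See Section \ref{detsec}.\done

These theorems give obstructions which involve only the complex manifold
$(M,I)$.

\begin{theorem}\label{obstr}
Let $(M,I,J,K)$ be a compact hypercomplex manifold.
\begin{enumerate}
\item[(i)] No holomorphic 1-form on $(M,I)$ has an isolated zero.
\end{enumerate}
Assume now that $M$ is an $SL(n,\HH)$-manifold. This is automatic if
$b_1(M)=0$ and the canonical bundle of $(M,I)$ is holomorphically trivial.
\begin{enumerate}
\item[(ii)] No holomorphic vector field on $(M,I)$ has an isolated zero.
\item[(iii)] Every compact subgroup of $\Aut(M,I)$ acts with finite
stabilizers.
\item[(iv)] If some Chern number of $(M,I)$ is non-zero, then
$\Aut^0(M,I)$ is solvable and contractible.
\end{enumerate}
\end{theorem}

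\pf See Section \ref{zerosec}.\done

The same method applies to the second question of \cite{V2}. The
restriction of $J$ to $T^{0,1}M$ is a $T$-valued $(0,1)$-form $\kappa$.
It is parallel, hence $\db$-closed, so $J$ has a Kodaira--Spencer class
$[\kappa]\in H^1(M,T)$. On a hyperk\"ahler manifold the symplectic form
takes it to a multiple of the K\"ahler class. The next result is
therefore an infinitesimal analogue of Calabi's uniqueness theorem.

\begin{theorem}\label{calabi}
Let $(I,J_t,K_t)$ be a smooth family of hypercomplex structures on a
compact manifold, with $I$ fixed and with holonomy in $SL(n,\HH)$ at
$t=0$. If $\frac{d}{dt}[\kappa_t]=0$ at $t=0$, then $\dot J_0J_0^{-1}$
is nilpotent at every point.
\end{theorem}

\pf See Section \ref{detsec}.\done

\begin{remark}
Gentili and Lejmi (\cite[Section 5]{GL}) studied $(1,0)$-fields which
preserve all of $I,J,K$. Here $X$ is only assumed holomorphic for $I$.
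The class $[\kappa]$ plays a role similar to that of the radiance
obstruction of a flat affine manifold in \cite{GoH}. Our proof combines
its top power with the non-negativity of the determinant of a
quaternionic matrix. A related pointwise sign property of the curvature
gives the inequalities for Segre forms of hyperk\"ahler manifolds in
\cite[Proposition 2.3]{FWWZ}.
\end{remark}

\subsection{Stable bundles on HKT-manifolds}\label{introB}

Let $g$ be an $SU(2)$-invariant Riemannian metric on $M$. Put
$\omega_L=g(L\cdot,\cdot)$ and $\Omega=\omega_J+\ii\omega_K$. The form
$\Omega$ has type $(2,0)$ on $(M,I)$, and $g$ is called {\bf HKT} if
$\partial\Omega=0$. This condition is unchanged when the triple $(I,J,K)$
is rotated (\cite{GP}). A compact HKT-manifold with holomorphically
trivial canonical bundle is an $SL(n,\HH)$-manifold
(\cite[Theorem 2.3]{V3}).

In this subsection $M$ is a compact HKT $SL(n,\HH)$-manifold with
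$n\geq2$. We normalize $\Theta$ so that $\Omega^n/\Theta$ is a positive
function, and put
\begin{equation}\label{psi}
\Psi_k:=\Omega^{n-k}\wedge\bar\Theta,\qquad \mu:=\Psi_0 .
\end{equation}
Then $\mu$ is a volume form. In Section \ref{stablesec} we show that the
forms $u^*\Psi_k$, $u\in SU(2)$, are closed. Degree and stability on
$(M,L)$ always refer to the Gauduchon metric conformal to $g$.

\begin{definition}
A class $c\in H^{2k}(M,\R)$ is {\bf neutral} if
$\int_Mc\wedge u^*\Psi_k=0$ for all $u\in SU(2)$.
\end{definition}

In general $SU(2)$ does not act on the cohomology of $M$. Neutrality
takes the place of $SU(2)$-invariance.

\begin{theorem}\label{KH}
A stable bundle $B$ on $(M,I)$ has a hyperholomorphic connection inducing
its holomorphic structure if and only if $c_1(B)$ and $\ch_2(B)$ are
neutral. For all induced complex structures $L$ outside a countable set,
the following holds.
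\begin{enumerate}
\item[(i)] Every holomorphic bundle on $(M,L)$, in particular the tangent
bundle, is semistable of degree zero.
\item[(ii)] Every stable bundle on $(M,L)$ is hyperholomorphic.
\item[(iii)] The category of polystable bundles on $(M,L)$ is equivalent
to the category of hyperholomorphic bundles and parallel morphisms.
In particular, it is independent of $L$.
\end{enumerate}
\end{theorem}

\pf See Section \ref{stablesec}.\done

For such $L$, Theorems \ref{nilp} and \ref{forms} therefore apply to all
holomorphic maps from stable bundles to the tangent and cotangent bundles.

\begin{theorem}\label{moduli}
Fix a smooth complex vector bundle on $M$ with neutral $c_1$ and $\ch_2$.
Let $\mathcal M$ be the set of smooth points of the moduli space of its
stable holomorphic structures over $(M,I)$. Then the $L^2$-metric defined
by $g$ and $\mu$ is a hyperk\"ahler metric on $\mathcal M$.
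\end{theorem}

\pf See Section \ref{modsec}.\done

Thus the torsion of $M$ is not inherited by the moduli space.

\begin{remark}
For hyperk\"ahler $M$ these two theorems are due to Verbitsky
(\cite{V1}). His argument needs $\omega_I^{2n-2}$ to be closed.
Instantons on hypercomplex surfaces were treated in \cite{MV}.
Forms of the type \eqref{psi} were used in \cite{AV} and \cite{GrV}.
Soldatenkov and Verbitsky (\cite{SV}) paired them with the classes of
subvarieties of $(M,L)$ for generic $L$. We apply their idea to
Chern--Weil forms.
\end{remark}

\section{Quaternionic determinants and Dolbeault cohomology}\label{detsec}

Define an antilinear operator $j$ on $T$ by $jv=J\bar v$. It is parallel
and $j^2=-1$. For $A\in\End(T)$ put $A^\dagger=jAj^{-1}$. We call $A$
{\bf quaternionic} if $A^\dagger=A$. For any $A$, the sum $A+A^\dagger$
is quaternionic. The first of the following two lemmas is classical.

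\begin{lemma}\label{study}
A quaternionic endomorphism satisfies $\det A\geq0$.
\end{lemma}

\pf Since $\det A^\dagger=\overline{\det A}$, the determinant is real.
It is positive on the connected group $GL(n,\HH)$, which is dense in the
space of quaternionic endomorphisms.\done

\begin{lemma}\label{poly}
Let $S$ be a compact manifold with a positive smooth measure, and
$f(z,t)$ a real polynomial in $t$ with coefficients continuous in
$z\in S$. Assume that $f\geq0$ on $S\times\R$ and that $\int_Sf(z,t)$
is independent of $t$. Then $f$ is independent of $t$.
\end{lemma}

\pf Let $c_d$ be the highest coefficient which is not identically zero,
and suppose $d\geq1$. Then $c_d=\lim_{t\to+\infty}t^{-d}f\geq0$ and
$\int_Sc_d=0$. This gives $c_d=0$, a contradiction.\done

Determinants are related to cohomology as follows. Let $D$ be the
symmetric $2n$-linear form on $\End(T)$ with $D(A,\dots,A)=\det A$.
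To $A\in\End(T)$ we attach the form $A\kappa\in\Lambda^{0,1}(T)$,
$\bar y\mapsto AJ\bar y$. The product of $2n$ such forms is a
$(0,2n)$-form with values in $\Lambda^{2n}T$, and it is symmetric in the
factors. On an $SL(n,\HH)$-manifold we may contract it with $\Theta$.
Then
\begin{equation}\label{yuk}
\Theta\wedge\big\langle\Theta,A_1\kappa\wedge\dots\wedge
A_{2n}\kappa\big\rangle
=c\,D(A_1,\dots,A_{2n})\,\Theta\wedge\bar\Theta
\end{equation}
with a constant $c\neq0$. Indeed, by symmetry we may take all $A_i$ equal
to $A$. Both sides are then $\det A$ times their values at $A=1$, and
these values are non-zero parallel forms of top degree.

The form $\Theta$ is holomorphic. Hence the left side of \eqref{yuk} has
zero integral whenever all factors are $\db$-closed and one of them is
$\db$-exact.

\medskip\noindent{\bf Proof of Theorem \ref{calabi}:}
Omit the index $0$. The operator $\dot JJ^{-1}$ is real and commutes with
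$I$. Differentiating $J_t^2=-1$ shows that it anticommutes with $J$.
Its restriction $A$ to $T$ therefore satisfies $A^\dagger=-A$, and
$\ii A$ is quaternionic. By assumption $A\kappa=\dot\kappa$ is
$\db$-exact. By \eqref{yuk}, the integral
\[
\int_M\det(1+t\ii A)\,\Theta\wedge\bar\Theta
\]
does not depend on $t$. Lemmas \ref{study} and \ref{poly} give
$\det(1+t\ii A)=1$ for all real $t$, so $A$ is nilpotent.\done

The derivative of a holomorphic vector field need not be quaternionic,
and the corresponding form need not be exact. The next lemma deals with
this. We define $j$ on $T^*$ by $(j\xi)(v)=\overline{\xi(j^{-1}v)}$.
The conjugate $\bar B$ of a hyperholomorphic bundle is hyperholomorphic.
For $E=T$ or $E=T^*$, we also write $j$ for the parallel antilinear map
$E\otimes B\to E\otimes\bar B$, $e\otimes b\mapsto je\otimes\bar b$.

\begin{lemma}\label{ab}
Let $M$ be hypercomplex, $B$ hyperholomorphic, $E=T$ or $T^*$, and $X$ a
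holomorphic section of $E\otimes B$. Define
$a\in\Lambda^{0,1}(E\otimes B)$ and $b\in\Lambda^{0,1}(E\otimes\bar B)$ by
\[
a(\bar y)=\nabla_{J\bar y}X,\qquad b(\bar y)=j(\nabla_yX),\qquad y\in T.
\]
Then $\db a=0$ and $b=\db(jX)$.
\end{lemma}

\pf The second identity holds because $j$ is parallel and antilinear.
Let $R$ be the curvature of $E\otimes B$. Since $X$ is holomorphic and
$\nabla$ preserves types, $\nabla^2_{v,\bar y}X=0$ for all $v$.
As $\nabla$ is torsion-free, we get
$\nabla^2_{\bar y,v}X=R(\bar y,v)X$. Hence
\[
\db a(\bar y,\bar z)=\nabla^2_{\bar y,J\bar z}X-\nabla^2_{\bar z,J\bar y}X
=R(\bar y,J\bar z)X-R(\bar z,J\bar y)X.
\]
The 2-form $R$ is $J$-invariant, so
$R(\bar z,J\bar y)=R(J\bar z,-\bar y)=R(\bar y,J\bar z)$.\done

Let $S\to M$ be the unit sphere bundle of $B^*$, with the invariant
probability measure on each fibre. For the trivial line bundle,
$S=M\times S^1$. Put
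\[
m_{k,l}(x)=\int_{p\in S_x}p^{\otimes k}\otimes\bar p^{\otimes l}.
\]
This tensor is invariant under the unitary group, so it is parallel.
It vanishes for $k\neq l$, because the measure is invariant under
multiplication by unit complex numbers.

\medskip\noindent{\bf Proof of Theorem \ref{nilp}:}
For $p\in B_x^*$ define $A_p\in\End(T_x)$ by $A_pv=p(\nabla_vX)$.
The forms of Lemma \ref{ab} satisfy
\[
p(a)=A_p\kappa,\qquad\bar p(b)=A_p^\dagger\kappa .
\]
The second formula follows from $jA_py=A_p^\dagger jy=A_p^\dagger J\bar y$.
Consider the function
\[
f(p,t)=\det\big(1+t(A_p+A_p^\dagger)\big)
\]
on $S\times\R$. It is non-negative by Lemma \ref{study}. We integrate it
over $S$, using the volume form $\Theta\wedge\bar\Theta$ on $M$.
By \eqref{yuk}, the coefficient of $t^d$ in $\int_Sf$ is a linear
combination of the numbers
\[
\int_M\Theta\wedge\big\langle\Theta\otimes m_{k,l},\;
a^k\wedge b^l\wedge\kappa^{2n-k-l}\big\rangle,\qquad k+l=d.
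\]
Here the $B$- and $\bar B$-components are multiplied by tensor product.

Let $d\geq1$. If $l=0$, then $m_{k,l}=0$. If $l\geq1$, the integrand is
exact, because $a$ and $\kappa$ are $\db$-closed, $b$ is $\db$-exact, and
$\Theta$, $m_{k,l}$ are parallel. So $\int_Sf$ is independent of $t$.
By Lemma \ref{poly}, $f=1$. By homogeneity,
\[
\det\big(1+A_p+A_p^\dagger\big)=1\qquad\text{for all }p\in B^*_x.
\]
Now $A_p$ is linear in $p$ and $A_p^\dagger$ is linear in $\bar p$.
A polynomial identity in $p$ and $\bar p$ remains true when they are
treated as independent variables. Setting $\bar p=0$ gives
$\det(1+A_p)=1$ for all $p$. Thus $\det(1+tA_p)=1$ for all $t\in\C$,
and $A_p$ is nilpotent.\done

\noindent{\bf Proof of Theorem \ref{forms}:}
Choose any $SU(2)$-invariant metric $g$, and let $\gamma:T\to T^*$ be the
isomorphism $v\mapsto\Omega(v,\cdot)$. It commutes with $j$, because
$\Omega(jv,jw)=\overline{\Omega(v,w)}$. A product of $2n$ elements of
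$\Lambda^{0,1}(T^*)$ is a differential form of top degree. As in
\eqref{yuk},
\[
\gamma A_1\kappa\wedge\dots\wedge\gamma A_{2n}\kappa
=c'\,D(A_1,\dots,A_{2n})\operatorname{Vol}_g,
\]
where $c'\neq0$ depends only on $n$.

Put $A_p=\gamma^{-1}\circ p(\nabla s)$, and apply Lemma \ref{ab} to $s$.
Then $p(a)=\gamma A_p\kappa$ and $\bar p(b)=\gamma A_p^\dagger\kappa$.
Use $\operatorname{Vol}_g$ to integrate over $S$. Since $m_{k,l}=0$ for
$k\neq l$, the integral $\int_S\det(A_p+A_p^\dagger)$ is a multiple of
\[
\int_M\langle m_{n,n},a^n\wedge b^n\rangle.
\]
This vanishes by Stokes' theorem. By Lemma \ref{study},
$\det(A_p+A_p^\dagger)=0$ for all $p$. Setting $\bar p=0$ as before,
we obtain $\det A_p=0$.\done

\section{Zeros of vector fields and automorphisms}\label{zerosec}

We first justify the sufficient condition stated in Theorem \ref{obstr}.

\begin{claim}
Let $M$ be a compact hypercomplex manifold with $b_1(M)=0$. If the
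canonical bundle of $(M,I)$ is holomorphically trivial, then $M$ is an
$SL(n,\HH)$-manifold.
\end{claim}

\pf Choose an $SU(2)$-invariant metric. The operator $j$ induces a
parallel real structure on the canonical bundle, and $\Omega^n$ is a real
section. So $\nabla\Omega^n=\theta\otimes\Omega^n$ with $\theta$ real,
and the curvature $d\theta$ is $SU(2)$-invariant.

Since $H^1(M,\Z)=0$, a holomorphic volume form can be written as
$e^{\varphi+\ii\psi}\Omega^n$ with real functions $\varphi,\psi$. Then
$\theta^{0,1}=-\db(\varphi+\ii\psi)$, whence
$d\theta=-2\ii\partial\db\psi$. An $SU(2)$-invariant 2-form is orthogonal
to $\omega_I$, so $\psi$ is constant by the maximum principle. Therefore
$\theta=-d\varphi$, and $e^\varphi\Omega^n$ is parallel.\done

\noindent{\bf Proof of Theorem \ref{obstr}:}
Let $X$ be a holomorphic 1-form in case (i), or a holomorphic vector
field in case (ii). By Theorems \ref{forms} and \ref{nilp},
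$\det\nabla X=0$ everywhere. Suppose that $X$ has an isolated zero at the
origin of holomorphic coordinates $z$, and let $X_1,\dots,X_{2n}$ be its
components. The matrix of $\nabla X$ differs from
$(\partial X_i/\partial z_k)$ by terms linear in the $X_i$. Hence
\[
\det(\partial X_i/\partial z_k)=\sum_ih_iX_i
\]
with smooth functions $h_i$. Take Taylor series in $z,\bar z$ and put
$\bar z=0$. We find that the Jacobian lies in the ideal
$(X_1,\dots,X_{2n})$ of $\C[[z]]$. The zero is isolated, so the local
algebra of convergent series modulo the $X_i$ is finite-dimensional and
coincides with the formal one. Thus the Jacobian is zero in this algebra.
This is impossible, since its Grothendieck residue equals the
multiplicity of the zero (\cite[Chapter 5]{GH}). We have proved (i) and
(ii).

If a compact subgroup of $\Aut(M,I)$ has an infinite stabilizer, then
some circle acts effectively with a fixed point $x$. Let $X$ be the
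$(1,0)$-part of its generator. Since $X(x)=0$, the operator
$(\nabla X)_x$ generates the isotropy representation. It is
diagonalizable, and it is nilpotent by Theorem \ref{nilp}, so it is zero.
An isometry of a connected manifold is determined by its 1-jet at a
point. Applying this to an invariant metric, we see that the circle acts
trivially. This contradiction proves (iii).

A compact complex manifold with a nowhere vanishing holomorphic vector
field has zero Chern numbers (\cite{Bo}). By (iii), in case (iv) the
connected complex Lie group $\Aut^0(M,I)$ contains no circle. Its maximal
compact subgroup is then trivial, so it is contractible. A non-trivial
complex semisimple group contains a circle, so the Levi factor is trivial
as well.\done

\begin{example}
The derivative in Theorem \ref{nilp} can be non-zero. Let $I,J,K$ act on
$\HH^2$ by right multiplication by $-i,-j,-k$. The maps
\[
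(q_1,q_2)\mapsto(q_1+a,\;q_2+aq_1+b),\qquad a,b\in\Z+\Z i+\Z j+\Z k,
\]
form a group which acts freely and properly. The quotient is a
$T^4$-bundle over $T^4$. The linear parts are unipotent and commute with
$I,J,K$, so it is a compact $SL(2,\HH)$-manifold. The vector field
$(1,q_1)$ is invariant and preserves $I,J,K$. Its derivative
$(v_1,v_2)\mapsto(0,v_1)$ is non-zero.
\end{example}

\begin{example}
The assumption on the holonomy cannot be dropped from
Theorem \ref{nilp}. On the Hopf manifold $(\HH^2\setminus0)/2^\Z$, the
circle action $(q_1,q_2)\mapsto(q_1,e^{it}q_2)$ preserves $I,J,K$ and has
fixed points.
\end{example}

\section{Hermitian--Einstein connections on HKT-manifolds}\label{stablesec}

From now on $M$ is as in Subsection \ref{introB}. The normalization of
$\Theta$ made there is possible for the following reason. Parallel
transport preserves $\Theta$ and takes $SU(2)$-invariant metrics to
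$SU(2)$-invariant metrics. Any two such metrics on a tangent space differ
by an element of $GL(n,\HH)$. By Lemma \ref{study}, the argument of
$\Omega^n/\Theta$ is constant.

For an induced complex structure $L$, define a real $(4n-2)$-form $P_L$ by
\[
\eta\wedge P_L=\langle\eta,\omega_L\rangle\,\mu
\qquad\text{for all 2-forms }\eta,
\]
where $\langle\cdot,\cdot\rangle$ is the complex bilinear extension of
the metric.

\begin{lemma}\label{closed}
The forms $u^*\Psi_k$, $u\in SU(2)$, and the forms $P_L$ are closed.
\end{lemma}

\pf The form $\Psi_k$ has type $(2n-2k,2n)$, so $\db\Psi_k=0$.
Also $\partial\Psi_k=0$, because $\partial\Omega=0$ and $d\bar\Theta=0$.
A unit quaternion $u$ is a parallel isometry of $TM$. Hence $u^*\Psi_k$
is the form \eqref{psi} of the rotated triple
$(u^{-1}Iu,u^{-1}Ju,u^{-1}Ku)$, and it is closed for the same reason.

Only the $(2,0)$-part of $\eta$ contributes to $\eta\wedge\Psi_1$, and
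this product is a non-zero constant multiple of
$\langle\eta,\bar\Omega\rangle\mu$. So $\Psi_1$ is a non-zero constant
multiple of $P_J-\ii P_K$, and $P_J$, $P_K$ are closed. Since
$u^*\mu=\mu$, rotating the triple gives the same for every $P_L$.\done

The form $P_L$ is a positive function times $\omega_L^{2n-1}$. So $g$ is
conformal to a balanced, and in particular Gauduchon, metric on $(M,L)$.
Up to a positive constant, the degree of a torsion-free sheaf is
\begin{equation}\label{deg}
\deg_L\mathcal F=\int_Mc_1(\det\mathcal F)\wedge P_L .
\end{equation}
It vanishes when $c_1$ is neutral.

The next lemma replaces the Hodge--Riemann relations. Let
$\Omega'=\omega_K+\ii\omega_I$, $\Theta'$ and $\Psi_2'$ be the forms
attached to the rotated triple $(J,K,I)$.

\begin{lemma}\label{HR}
Let $\eta$ be a real $(1,1)$-form on $(M,I)$ with
$\langle\eta,\omega_I\rangle=0$. Then $\eta\wedge\eta\wedge\Psi_2'$ is a
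non-negative multiple of $\mu$. It vanishes exactly at the points where
$\eta$ is $SU(2)$-invariant.
\end{lemma}

\pf Write $\eta=\eta_0+\eta_1$, where $\eta_0$ is $J$-invariant and
$\eta_1$ is $J$-anti-invariant. Then $\eta_0$ is $SU(2)$-invariant.
The symmetric form $\eta_1(\cdot,I\cdot)$ is also $SU(2)$-invariant, so
at a given point it can be diagonalized. That is, the tangent space is an
orthogonal sum of $n$ quaternionic lines, and
\[
\eta_1=\sum_is_i\,\omega_I^{(i)},\qquad s_i\in\R,
\]
where $\omega_L^{(i)}$ is the component of $\omega_L$ on the $i$-th line.
The assumption on $\eta$ says that $\sum s_i=0$.

Put $e_i=\omega_K^{(i)}+\ii\omega_I^{(i)}$. These forms have type $(2,0)$
for $J$, and $e_i^2=0$, $\Omega'=\sum e_i$. Only the $(2,0)$-part of
$\eta$ with respect to $J$ survives multiplication by $\bar\Theta'$.
This part equals $\frac1{2\ii}\sum s_ie_i$. For $i\neq l$ we have
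$n(n-1)\,e_i\wedge e_l\wedge\Omega'^{\,n-2}=\Omega'^{\,n}$. Therefore
\[
\eta\wedge\eta\wedge\Psi_2'
=-\frac{\sum_{i\neq l}s_is_l}{4n(n-1)}\,\mu
=\frac{\sum_is_i^2}{4n(n-1)}\,\mu .
\]
This proves the lemma.\done

We use the theorem of Li and Yau (\cite{LY}; see also \cite{LT}).
A stable bundle of degree zero on a compact Gauduchon manifold has a
Hermitian metric whose Chern curvature $F$ satisfies
$\langle F,\omega_I\rangle=0$. Conversely, a bundle with such a metric is
polystable of degree zero, and its holomorphic sections are parallel.
The equation on $F$ is conformally invariant.

\begin{proposition}\label{bog}
Let $B$ be a stable bundle of degree zero on $(M,I)$. Then
\[
\int_M\ch_2(B)\wedge\Psi_2'\geq0,
\]
with equality if and only if its Hermitian--Einstein connection is
hyperholomorphic.
\end{proposition}

\pf Locally write $\frac{\ii}{2\pi}F=\sum_r\eta_r\otimes H_r$, where the
$H_r$ form an orthonormal basis of Hermitian endomorphisms. Each $\eta_r$
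satisfies the assumptions of Lemma \ref{HR}. The form
$\frac12\sum\eta_r\wedge\eta_r$ represents $\ch_2(B)$, and $\Psi_2'$ is
closed. Now apply Lemma \ref{HR}.\done

\begin{lemma}\label{gen}
Let $c\in H^{2k}(M,\R)$, $1\leq k\leq n$, be a class which is not neutral.
Then $c$ is represented by a $(k,k)$-form on $(M,L)$ for at most $2k$
induced complex structures $L$.
\end{lemma}

\pf The weights of $SU(2)$ on
$\Lambda^{4n-2k}(M)\cong\Lambda^{2k}(M)$ have absolute value at most $2k$.
The form $\Psi_k$ has type $(2n-2k,2n)$, so it is a weight vector of
extremal weight. Its translates therefore span an irreducible
representation of dimension $2k+1$. It follows that the function
$u\mapsto\int_Mc\wedge u^*\Psi_k$ is the restriction to
$SU(2)=S^3\subset\C^2$ of a binary form of degree $2k$. Here the point of
$\C P^1$ determined by $u$ corresponds to $L=u^{-1}Iu$. This binary form
is non-zero, so it has at most $2k$ roots.

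If $c$ is represented by a $(k,k)$-form on $(M,L)$, the product of this
form with $u^*\Psi_k$ is zero for reasons of type. So $L$ is one of the
roots.\done

\noindent{\bf Proof of Theorem \ref{KH}:}
The Chern--Weil forms of a hyperholomorphic connection have type $(k,k)$
for all $L$, so their classes are neutral. Conversely, let $B$ be stable
with neutral $c_1$ and $\ch_2$. It has degree zero by \eqref{deg}, and it
is hyperholomorphic by Proposition \ref{bog}.

By Lemma \ref{gen}, for $L$ outside a countable set, every rational class
represented by a $(1,1)$- or $(2,2)$-form on $(M,L)$ is neutral.
For such $L$ all torsion-free sheaves have degree zero, which gives (i).
The first part of the theorem, applied to a triple starting with $L$,
gives (ii).

A hyperholomorphic bundle satisfies $\langle F,\omega_L\rangle=0$, so it
is polystable on $(M,L)$. The same equation holds on the bundle of
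homomorphisms between two such bundles, so holomorphic morphisms are
parallel. Together with (ii), this proves (iii).\done

\section{Hyperk\"ahler structure on the moduli space}\label{modsec}

Fix a Hermitian bundle $B$ with neutral $c_1$ and $\ch_2$. Locally on
$\mathcal M$, the stable holomorphic structures are represented by a
smooth family of unitary Hermitian--Einstein connections, each unique up
to a unitary gauge transformation (\cite[Chapter 4]{LT}). By
Proposition \ref{bog} they are all hyperholomorphic.

Let $A$ be one of them, and $d_A=\partial+\db$ the induced differential
on forms with values in $\End B$. The tangent space to $\mathcal M$ at
$A$ is $H^1(\End B)$. We represent its elements by harmonic
$(0,1)$-forms for the $L^2$-product defined by $g$ and $\mu$.

\begin{lemma}\label{harm}
A form $\alpha\in\Lambda^{0,1}(\End B)$ is harmonic if and only if
$d_A\alpha$ is $SU(2)$-invariant.
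\end{lemma}

\pf Apply Stokes' theorem to $\tr(\alpha\varphi^*)\wedge P_I$, where
$\varphi$ is a section of $\End B$. As $P_I$ is closed, we find that
$\db^*\alpha$ is a non-zero constant multiple of
$\langle\partial\alpha,\omega_I\rangle$. An $SU(2)$-invariant 2-form has
type $(1,1)$ and is orthogonal to $\omega_I$. So invariance of
$d_A\alpha$ implies $\db\alpha=\db^*\alpha=0$.

Conversely, let $\alpha$ be harmonic, and put $a=\alpha-\alpha^*$.
Since $A$ is a smooth point, there is a path of hyperholomorphic
connections through $A$ whose velocity $a_0$ satisfies
$\alpha=a_0^{0,1}+\db\varphi$ for some $\varphi$. Write
$\varphi=\xi+\zeta$ with $\xi$ skew-Hermitian and $\zeta$ Hermitian. Then
\[
a=a_0+d_A\xi+(\db-\partial)\zeta .
\]
The forms $d_Aa_0$ and $d_A^2\xi=[F,\xi]$ are $SU(2)$-invariant.
The form $d_Aa$ is orthogonal to $\omega_I$, and so is
$(\partial\db+\db\partial)\zeta=[F,\zeta]$. It follows that
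$\langle\partial\db\zeta,\omega_I\rangle=0$, that is, $\db^*\db\zeta=0$.
Hence $\db\zeta=0$, and $\partial\zeta=0$ because $\zeta$ is Hermitian.

We have shown that $d_A(\alpha-\alpha^*)$ is $SU(2)$-invariant.
The same argument applied to $\ii\alpha$ shows that
$d_A(\alpha+\alpha^*)$ is invariant. So $d_A\alpha$ is invariant.\done

Let $\mathcal H_A$ be the space of 1-forms $a$ with skew-Hermitian values
such that $a^{0,1}$ is harmonic. This is the real tangent space to
$\mathcal M$. Quaternions act on 1-forms by $La=-a\circ L$.

\begin{lemma}\label{quat}
The space $\mathcal H_A$ is preserved by $I,J,K$.
\end{lemma}

\pf For $I$ this is clear, so it suffices to consider $J$.
Let $\alpha=a^{0,1}$. Since $\nabla$ is torsion-free, $d_A\alpha$ is
$SU(2)$-invariant if and only if both bilinear forms
\[
S_1(\bar y,\bar z)=(\nabla_{\bar y}\alpha)(\bar z),\qquad
S_2(\bar y,\bar z)=(\nabla_{J\bar y}\alpha)(\bar z)
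\]
on $T^{0,1}M$ are symmetric. Indeed, the first condition says that
$\db\alpha=0$, and the second that $\partial\alpha$ is $J$-invariant.

The $(0,1)$-part of $Ja$ is $\alpha'(\bar z)=\alpha(Jz)^*$. The
corresponding bilinear forms are
\[
S_1'(\bar y,\bar z)=-S_2(Jy,Jz)^*,\qquad
S_2'(\bar y,\bar z)=S_1(Jy,Jz)^* .
\]
They are symmetric, so $\alpha'$ is harmonic by Lemma \ref{harm}.\done

\noindent{\bf Proof of Theorem \ref{moduli}:}
By Lemma \ref{quat}, $\mathcal M$ carries almost complex structures
$I,J,K$ which satisfy the quaternionic relations. They are orthogonal for
the metric $-\int_M\tr\langle a,b\rangle\,\mu$. The fundamental form of
$L$ is a constant multiple of
\[
\varpi_L(a,b)=\int_M\tr(a\wedge b)\wedge P_L .
\]
The same formula defines a constant, hence closed, 2-form on the affine
space of all unitary connections on $B$.

If $b$ is tangent to a family of hyperholomorphic connections and $\xi$
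is skew-Hermitian, then Lemma \ref{closed} gives
\[
\varpi_L(d_A\xi,b)=-\int_M\tr(\xi\,d_Ab)\wedge P_L=0 .
\]
By the proof of Lemma \ref{harm}, a tangent vector to such a family
differs from its representative in $\mathcal H_A$ by a term $d_A\xi$.
So the form $\varpi_L$ on $\mathcal M$ is locally the pullback of the
constant form by the family of Hermitian--Einstein connections.
In particular it is closed.

An almost hyperhermitian structure with closed fundamental forms is
hyperk\"ahler by Hitchin's lemma (\cite[Lemma 6.8]{Hi}). This completes
the proof.\done

\end{document}
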